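\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{pro}[prop]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ann}{Ann}

\title[Double complexes and central foliations]
{Double complexes of complex manifolds with transverse K\"ahler central foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{transverse K\"ahler structure, central foliation, Bott--Chern cohomology, Fr\"olicher spectral sequence, Massey product}
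\subjclass[2020]{Primary 32Q55, Secondary 37F75, 55P62, 58A14}

\begin{document}

\begin{abstract}
Ishida and Kasuya gave finite dimensional de Rham and Dolbeault models of a compact complex manifold with a transverse K\"ahler central foliation. On the same vector space we construct a model of the whole double complex of forms, which also computes Bott--Chern and Aeppli cohomology. Its differentials are theirs plus explicit terms of order at least three. These terms vanish when the leaves have complex dimension one. In every higher leaf dimension they cannot be omitted: we find families of principal torus bundles in which the cohomology ring of the base and the characteristic classes are constant, but the Bott--Chern numbers jump. We also answer a question of Ishida and Kasuya on nilmanifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let a connected complex Lie group $H$ act holomorphically and locally freely on a compact connected complex manifold $M$. The orbits form a holomorphic foliation $\cF_H$. A form is \emph{basic} if it is $H$-invariant and killed by contraction with vectors tangent to the leaves. The basic forms make up a double complex $\Omega^{*,*}_B(M)$. A \emph{transverse K\"ahler structure} is a closed semipositive basic $(1,1)$-form whose kernel is exactly the tangent bundle of $\cF_H$.

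Let $\mathfrak t$ be the Lie algebra of a maximal compact torus in the identity component of the biholomorphism group of $M$. Following Ishida and Kasuya \cite{IK}, we call $\cF_H$ \emph{central} if the Lie algebra $\h$ of $H$ is a complex subspace of $\mathfrak t\cap J\mathfrak t$. Holomorphic principal torus bundles over compact K\"ahler manifolds, LVM manifolds and Vaisman manifolds all carry transverse K\"ahler central foliations. Throughout, $k$ is the complex dimension of the leaves and $m$ is their complex codimension.

The purpose of this paper is to determine the double complex $(\Omega^{*,*}(M),\del,\db)$ of such a manifold. Besides de Rham and Dolbeault cohomology, it carries the Fr\"olicher spectral sequence and the Bott--Chern and Aeppli cohomologies
\[
H_{BC}=\frac{\ker\del\cap\ker\db}{\im\del\db},\qquad
H_{A}=\frac{\ker\del\db}{\im\del+\im\db}.
\]
We write $h^{p,q}_{BC}$ and $h^{p,q}_A$ for their dimensions.

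\begin{defi}
\begin{itemize}
\item A morphism of bounded double complexes is an \emph{$E_1$-isomorphism} if it induces isomorphisms on both $\del$-cohomology and $\db$-cohomology.
\item A \emph{full model} of $M$ is a bounded double complex joined to $\Omega^{*,*}(M)$ by a chain of $E_1$-isomorphisms.
\end{itemize}
\end{defi}

An $E_1$-isomorphism induces isomorphisms on $H_{BC}$ and $H_A$ (Stelzig \cite[Proposition E]{St}). A full model therefore computes all the invariants above.

Suppose that $\cF_H$ is central and transverse K\"ahler. The basic cohomology $H^*_B(M)$ then has a Hodge decomposition. There is a real $2k$-dimensional space $W$ of connection $1$-forms, with $W_\C=W^{1,0}\oplus W^{0,1}$ and $dW\subset\Omega^2_B(M)$. Put
\[
\cN=H^{*,*}_B(M)\otimes\bigwedge W_\C .
\]
Let $\del_1$ and $\db_1$ be the derivations of $\cN$ that vanish on $H^{*,*}_B(M)$ and send $w\in W^{p,q}$ to the components of $[dw]_B$ of types $(p+1,q)$ and $(p,q+1)$. They make $\cN$ a bigraded bidifferential algebra (BBA). The main theorem of \cite{IK}, which extends work of Tanr\'e \cite{Ta} on bundles, says that $(\cN,\del_1+\db_1)$ is a de Rham model of $M$ and that $(\cN,\db_1)$ is a Dolbeault model. It does not say that $\cN$ is a full model.

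Elements of $H^{*,*}_B(M)\otimes\bigwedge^jW_\C$ are said to have \emph{$W$-degree} $j$. We prove:

\begin{thm}[See also Theorem \ref{thm:model}]\label{thm:A}
Let $M$ be a compact complex manifold with a transverse K\"ahler central foliation of dimension $k$ and codimension $m$. There are explicit operators $\del_r$ $(3\le r\le 2k)$ on $\cN$, of bidegree $(1,0)$ and lowering the $W$-degree by $r$, with the following properties. Here $\db_r$ is the conjugate of $\del_r$.
\begin{enumerate}
\item The space $\cN$ with the differentials
\[
\del'=\del_1+\del_3+\del_4+\dots+\del_{2k},\qquad
\db'=\db_1+\db_3+\db_4+\dots+\db_{2k}
\]
is a full model of $M$.
\item If $k\le1$ or $m\le2$, then $\del_r=0$ for all $r\ge3$. Thus the BBA $(\cN,\del_1,\db_1)$ is itself a full model.
\item For all $k$ and $m$, the Fr\"olicher spectral sequences of $M$ and of $(\cN,\del_1,\db_1)$ are isomorphic from $E_1$ on, as spectral sequences of algebras.
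\item For all $k$ and $m$, we have $h^{p,q}_{BC}(M)\le h^{p,q}_{BC}(\cN,\del_1,\db_1)$, and likewise for $h^{p,q}_A$.
\end{enumerate}
\end{thm}

The uncorrected model was known to compute Bott--Chern cohomology in special cases. Istrati and Otiman \cite{IO} treated Vaisman manifolds, where $k=1$ and the characteristic class is transverse K\"ahler. Most Calabi--Eckmann manifolds are treated in \cite{St}. Lauret \cite{La} uses the model for homogeneous bundles over flag manifolds, and Sferruzza \cite[Lemma 5.4]{Sf} for bundles over a base with a geometrically formal K\"ahler metric. Theorem \ref{thm:A} assumes nothing about the characteristic classes, the transverse metric or the closedness of the leaves.

These cases suggest that the corrections might always be unnecessary. Our second theorem shows that they are needed, and that the bound $k\le1$ is optimal.

\begin{thm}[See also Theorem \ref{thm:jump}]\label{thm:B}
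There is a holomorphic family $M_t$, $t\in\C\setminus\{0,1\}$, of principal bundles over projective $5$-folds, with fibre a $2$-dimensional complex torus, such that the BBA $(\cN,\del_1,\db_1)$ does not depend on $t$ and
\[
h^{3,3}_{BC}(M_t)=
\begin{cases}
h^{3,3}_{BC}(\cN,\del_1,\db_1)&\text{if }|t|=1,\\
h^{3,3}_{BC}(\cN,\del_1,\db_1)-1&\text{if }|t|\ne1.
\end{cases}
\]
For every $k\ge2$ and $m\ge5$, the Bott--Chern numbers of $M$ are not determined by the bigraded algebra $H^{*,*}_B(M)$ and the characteristic classes $[dw]_B$.
\end{thm}

The jump is caused by a triple Massey product in the sense of Angella and Tomassini \cite{AT}. The idea of making such a product equal to the logarithm of a cross ratio, by blowing up, is due to Placini, Stelzig and Zoller \cite{PSZ}. What we add is a configuration in which the product changes the dimension of a cohomology group of the total space. Their work also shows that (2) cannot hold at the level of algebras, even for $k=0$. We do not know whether the corrections can be omitted when $k\ge2$ and $m\in\{3,4\}$.

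In the last section we give a formula for the Bott--Chern cohomology when $k=1$ and a degeneration bound for the Fr\"olicher spectral sequence. We also answer \cite[Problem 6.6]{IK} in the negative: a nilmanifold with a transverse K\"ahler central foliation is at most $2$-step.

\section{Central foliations}

Let $\cF_H$ be a central foliation on $M$. The closure $T$ of $H$ is a compact torus. Let $X_v$ be the vector field generated by $v\in\h$. We call a real subspace $W\subset\Omega^1(M)^H$ \emph{admissible} if it is stable under the complex structure, and the functions $i_{X_v}w$ are constant and define a perfect pairing $\h\times W\to\R$. We use the following results of \cite[Section 4]{IK}. The last one rests on El Kacimi-Alaoui \cite{EKA}.

\begin{prop}\label{prop:IK}
\begin{enumerate}
\item Admissible subspaces exist. For each of them, $dW\subset\Omega^2_B(M)$ and
\[
\Omega^{*,*}(M)^T=\Omega^{*,*}_B(M)\otimes\bigwedge W_\C .
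\]
\item The inclusion $\Omega^{*,*}(M)^T\subset\Omega^{*,*}(M)$ induces an isomorphism on Dolbeault cohomology.
\item If $\cF_H$ is transverse K\"ahler, then $H^*_B(M)$ is finite dimensional and $\Omega^{*,*}_B(M)$ satisfies the $\del\db$-lemma:
\[
\ker\del\cap\ker\db\cap(\im\del+\im\db)=\im\del\db .
\]
\end{enumerate}
\end{prop}

Corresponding elements of two admissible subspaces differ by a basic form. Hence the map $\h^*\cong W\to H^2_B(M)$, and with it the BBA $\cN$, does not depend on $W$.

From now on $\cF_H$ is transverse K\"ahler. We write $A=\Omega^{*,*}_B(M)$, and \emph{closed} means killed by both $\del$ and $\db$. Choose a complement $\cH$ of $\im\del\db$ in the space of closed forms, and a complement $Q$ of $\ker\del\db$ in $A$. We take both to be bigraded and stable under conjugation. The next lemma is standard (see \cite{DGMS}).

\begin{lemma}\label{lem:dec}
We have $A=\cH\oplus S$, where $S=Q\oplus\del Q\oplus\db Q\oplus\del\db Q$. The rows and columns of $S$ are exact, and $\cH\cong H^{*,*}_B(M)$.
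\end{lemma}

\begin{proof}
The operator $\del\db$ is injective on $Q$. Applying $\del\db$, then $\del$ and $\db$, to a linear relation shows that the sum is direct. Exactness of $S$ follows.

Let $\alpha\in A$. After subtracting an element of $Q$, we may assume that $\del\db\alpha=0$. The $\del\db$-lemma gives $q_1,q_2\in Q$ with $\db\alpha=\db\del q_1$ and $\del\alpha=\del\db q_2$. Then $\alpha-\del q_1-\db q_2$ is closed, so it lies in $\cH\oplus\del\db Q$.
\end{proof}

\begin{lemma}\label{lem:W}
There is an admissible $W$ with $\del W_\C\subset\cH$ and $\db W_\C\subset\cH$.
\end{lemma}

\begin{proof}
Start with any admissible subspace, and let $w$ run through a basis of $W^{1,0}$. The form $dw$ has no $(0,2)$-component. So $dw=h+s^{2,0}+s^{1,1}$, where $h\in\cH$ and $s=s^{2,0}+s^{1,1}\in S$ satisfies $ds=0$. In particular $\db s^{1,1}=0$, and $s^{1,1}=\db\beta$ for some $\beta\in S^{1,0}$. The form $s-d\beta\in S^{2,0}$ is $\db$-closed, hence $\db$-exact, hence zero. Thus $d(w-\beta)=h$. The real and imaginary parts of the forms $w-\beta$ span the required subspace.
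\end{proof}

\section{Hirsch extensions of double complexes}

Fix $W$ as in Lemma \ref{lem:W} and put $C=A\otimes\bigwedge W_\C$. On $C$ we write
\[
\del=\del_0+\kappa,\qquad \db=\db_0+\bar\kappa .
\]
The derivations $\del_0,\db_0$ vanish on $W$, and the derivations $\kappa,\bar\kappa$ vanish on $A$. The first two preserve the $W$-degree and the last two lower it by one. Since $\kappa W_\C$ and $\bar\kappa W_\C$ consist of closed forms, each of $\kappa,\bar\kappa$ anticommutes with each of $\del_0,\db_0$.

Put $\cH'=\cH\otimes\bigwedge W_\C$ and $Q'=Q\otimes\bigwedge W_\C$. Lemma \ref{lem:dec} gives
\[
C=\cH'\oplus Q'\oplus\del_0Q'\oplus\db_0Q'\oplus\del_0\db_0Q' .
\]
Let $\pi$ be the projection onto $\cH'$. We identify $\cH'$ with $\cN$, so that $\del_1=\pi\kappa$ and $\db_1=\pi\bar\kappa$. Define a linear map $\nu:C\to C$ by $\nu=0$ on $\cH'\oplus Q'$ and, for $q\in Q'$,
\[
\nu(\del_0q)=\kappa q,\qquad
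\nu(\db_0q)=\bar\kappa q,\qquad
\nu(\del_0\db_0q)=(\del_0\bar\kappa-\db_0\kappa+\kappa\bar\kappa)q .
\]
This map preserves bidegrees, commutes with conjugation and strictly lowers the $W$-degree. In particular it is nilpotent. Put
\[
P=\pi(1+\nu)^{-1}=\sum_{i\ge0}(-1)^i\pi\nu^i:\ C\to\cN,
\]
and define operators on $\cN=\cH'$ by
\begin{equation}\label{eq:diff}
\del'=\sum_{i\ge0}(-1)^i\pi\nu^i\kappa,\qquad
\db'=\sum_{i\ge0}(-1)^i\pi\nu^i\bar\kappa .
\end{equation}

The following is a perturbation lemma for double complexes. A homotopy transfer theorem of a similar kind, for algebras, is proved in \cite{So}.

\begin{prop}\label{prop:pert}
\begin{enumerate}
\item $\cN'=(\cN,\del',\db')$ is a double complex, and $P:C\to\cN'$ is a surjective $E_1$-isomorphism.
\item If $\gamma\in C$ has $W$-degree $j$ and $\del_0\gamma=\db_0\gamma=0$, then $P\gamma-\pi\gamma$ is a sum of terms of $W$-degree at most $j-2$.
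\item The operators $\del'-\del_1$ and $\db'-\db_1$ lower the $W$-degree by at least three.
\end{enumerate}
\end{prop}

\begin{proof}
The automorphism $1+\nu$ is the identity on $\cH'\oplus Q'$. It sends $\del_0q$, $\db_0q$ and $\del_0\db_0q$ to $\del q$, $\db q$ and $\del\db q$. Hence $P$ is the identity on $\cH'$, the operator $\del\db$ is injective on $Q'$, and
\[
\ker P=(1+\nu)\ker\pi=Q'\oplus\del Q'\oplus\db Q'\oplus\del\db Q' .
\]
This is a subcomplex of $C$ with exact rows and columns. So $C\to C/\ker P\cong\cH'$ is an $E_1$-isomorphism. The induced differentials are $P\del=P\kappa$ and $P\db=P\bar\kappa$ on $\cH'$, which is \eqref{eq:diff}. This proves (1).

In (2) we have $\gamma=h+\del_0\db_0q$, with $h\in\cH'$ and $q\in Q'$ of $W$-degree $j$. Since $\pi$ kills the images of $\del_0$ and $\db_0$, we get $\pi\nu\gamma=\pi\kappa\bar\kappa q$. This has $W$-degree $j-2$, and the terms $\pi\nu^i\gamma$ with $i\ge2$ have $W$-degree at most $j-2$.

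For (3), apply (2) to $\kappa h$ and $\bar\kappa h$ with $h\in\cH'$.
\end{proof}

Let $\del_r$ be the component of $\del'$ that lowers the $W$-degree by $r$. By the proposition, $\del_2=0$.

\begin{prop}\label{prop:semi}
We have $h^{p,q}_{BC}(\cN')\le h^{p,q}_{BC}(\cN,\del_1,\db_1)$, and likewise for $h^{p,q}_A$.
\end{prop}

\begin{proof}
For $s\in\C$, equip $\cN$ with the differentials $\sum_rs^{r-1}\del_r$ and $\sum_rs^{r-1}\db_r$. For $s=0$ these are $\del_1$ and $\db_1$. For $s\ne0$ the resulting double complex is isomorphic to $\cN'$, by the map that multiplies elements of total degree $n$ and $W$-degree $j$ by $s^{-n-j}$. Each of $h^{p,q}_{BC}$ and $h^{p,q}_A$ is the dimension of a kernel minus a rank. Both are therefore upper semicontinuous in $s$.
\end{proof}

The next statement follows from the argument of \cite{DGMS} used in \cite{IK}, together with the normalization of Lemma \ref{lem:W}.

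\begin{prop}\label{prop:frol}
Let $K=\ker(\del:A\to A)$. There are morphisms of BBAs
\[
C\longleftarrow K\otimes\bigwedge W_\C\longrightarrow(\cN,\del_1,\db_1)
\]
that induce isomorphisms on $\db$-cohomology.
\end{prop}

\begin{proof}
We have $K=\cH\oplus\del Q\oplus\del\db Q$. This is a sub-BBA of $A$, and it contains $\del W_\C$ and $\db W_\C$. Its quotient by the ideal $\del A=\del Q\oplus\del\db Q$ is the algebra $H^{*,*}_B(M)$ with zero differentials. By Lemma \ref{lem:dec}, both maps $A\leftarrow K\to H^{*,*}_B(M)$ induce isomorphisms on $\db$-cohomology. Extend them by the identity of $W_\C$. The extensions commute with both differentials. They induce isomorphisms on the $\db$-cohomology of the graded pieces of the finite filtration by $W$-degree, and the claim follows.
\end{proof}

These maps need not induce isomorphisms on $\del$-cohomology, so they do not control $H_{BC}$.

\section{Models for transverse K\"ahler torus actions}

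Let $I:\Omega^{*,*}(M)\to\Omega^{*,*}(M)^T=C$ be the average over $T$.

\begin{thm}\label{thm:model}
Let $\cF_H$ be a transverse K\"ahler central foliation on a compact complex manifold $M$.
\begin{enumerate}
\item The map $P\circ I:\Omega^{*,*}(M)\to\cN'$ is a surjective $E_1$-isomorphism that commutes with conjugation.
\item If $k\le1$ or $m\le2$, then $\cN'=(\cN,\del_1,\db_1)$.
\item The BBAs $\Omega^{*,*}(M)$ and $(\cN,\del_1,\db_1)$ are joined by a chain of BBA morphisms that induce isomorphisms on every page $E_r$, $r\ge1$, of the Fr\"olicher spectral sequence.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:IK}(2) and conjugation, the inclusion $C\subset\Omega^{*,*}(M)$ is an $E_1$-isomorphism. So is its left inverse $I$. Now (1) follows from Proposition \ref{prop:pert}.

If $k\le1$, then $\bigwedge^3W_\C=0$, and so $\del_r=0$ for $r\ge3$. Suppose that $m\le2$. Since $\del_r$ raises the total degree by one, it maps $H^i_B\otimes\bigwedge^jW_\C$ to $H^{i+r+1}_B\otimes\bigwedge^{j-r}W_\C$. For $r\ge3$ the target vanishes unless $i=0$. But $\kappa$ maps $1\otimes\bigwedge W_\C$ into $\cH'$, where $\nu=0$. Hence $\del'=\del_1$ there too. This proves (2).

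A morphism that induces an isomorphism on $E_1$ does so on all later pages. Thus (3) follows from Propositions \ref{prop:IK}(2) and \ref{prop:frol}.
\end{proof}

Together with Proposition \ref{prop:semi}, this proves Theorem \ref{thm:A}.

\begin{rem}
The transverse K\"ahler structure was used only through Proposition \ref{prop:IK}(3). By \eqref{eq:diff}, the corrections also vanish whenever $\cH$ is stable under multiplication by $\del W_\C$ and $\db W_\C$. This recovers the case of a geometrically formal base.
\end{rem}

\section{Massey products and Bott--Chern numbers}

In this section we prove Theorem \ref{thm:B}. We first relate one Bott--Chern number of a torus bundle to a Massey product on the base, and then construct the base. Wedge signs are omitted.

\subsection{Bundles associated with two line bundles}

Let $X$ be a compact K\"ahler manifold. Let $L_1,L_2$ be holomorphic line bundles on $X$ with first Chern classes $a_1,a_2$. Remove the zero sections and put
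\[
M(L_1,L_2)=(L_1^\times\times_XL_2^\times)/\Z^2,
\]
where the $j$-th generator multiplies $L_j$ by $2$. This is a principal bundle with fibre $H=(\C^*/2^\Z)^2$. Since $H$ is a compact complex torus, $\cF_H$ is central. It is transverse K\"ahler, and $A=\Omega^{*,*}(X)$.

Choose Hermitian metrics on the $L_j$ whose Chern forms $\gamma_j$ lie in $\cH$. The forms $w_j=\frac{\sqrt{-1}}{2\pi}\del\log\|\cdot\|_j^2$ are a basis of $W^{1,0}$ for a subspace $W$ as in Lemma \ref{lem:W}. They satisfy
\[
\db w_j=\del\bar w_j=\gamma_j,\qquad \del w_j=\db\bar w_j=0 .
\]
We put $\Theta_j=w_j\bar w_j$.

Let $x\in H^{1,1}(X)$ satisfy $a_1x=a_2x=0$. Choose a closed $(1,1)$-form $\xi$ representing $x$, and $(1,1)$-forms $u_j$ with $\del\db u_j=\gamma_j\xi$. The form
\[
\mu=\gamma_2u_1-\gamma_1u_2
\]
is $\del\db$-closed, so it defines a class $y\in H^{2,2}_A(X)=H^{2,2}(X)$. Up to a constant factor, the coset
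\[
\langle a_1,x,a_2\rangle=y+a_1H^{1,1}(X)+a_2H^{1,1}(X)
\]
is the triple Aeppli--Bott--Chern Massey product. It depends neither on the $u_j$ nor on the closed representatives of $a_1,x,a_2$ (see \cite{AT} and \cite[Section 2]{PSZ}). Every element of the coset is obtained by adding closed forms to the $u_j$.

\begin{lemma}\label{lem:lift}
There is an element $e\in\cN^{3,3}$, equal to $x\Theta_1\Theta_2$ plus terms of lower $W$-degree, such that
\[
\del'e=-ya_1w_2,\qquad \db'e=ya_1\bar w_2 .
\]
\end{lemma}

\begin{proof}
For $\eta,U\in C$ of even degree, with $\eta$ closed, put
\[
\Phi_j(\eta,U)=\eta\Theta_j+(\db U)w_j+(\del U)\bar w_j+U\gamma_j .
\]
We have $\del\Theta_j=-\gamma_jw_j$ and $\db\Theta_j=\gamma_j\bar w_j$. The Leibniz rule gives
\begin{equation}\label{eq:Phi}
\del\Phi_j(\eta,U)=(\del\db U-\gamma_j\eta)w_j,\qquad
\db\Phi_j(\eta,U)=(\gamma_j\eta-\del\db U)\bar w_j .
\end{equation}
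In particular $\eta=\Phi_1(\xi,u_1)$ is closed. We also have
\[
\del\db(u_2\Theta_1)=\gamma_2\xi\Theta_1+\gamma_1\big((\db u_2)w_1+(\del u_2)\bar w_1+u_2\gamma_1\big),
\]
and therefore
\begin{equation}\label{eq:mu}
\gamma_2\eta-\del\db(u_2\Theta_1)=(\db\mu)w_1+(\del\mu)\bar w_1+\mu\gamma_1 .
\end{equation}

By Lemma \ref{lem:dec}, $\mu=\mu_0+\del b+\db b'$, where $\mu_0\in\cH$ represents $y$ and $b,b'$ have types $(1,2)$ and $(2,1)$. Since
\[
\del\db(bw_1)=(\del\db b)w_1-(\del b)\gamma_1,\qquad
\del\db(b'\bar w_1)=(\del\db b')\bar w_1+(\db b')\gamma_1,
\]
the right side of \eqref{eq:mu} equals $\mu_0\gamma_1+\del\db(-bw_1+b'\bar w_1)$. So $U=u_2\Theta_1-bw_1+b'\bar w_1$ satisfies $\gamma_2\eta-\del\db U=\mu_0\gamma_1$.

Put $\alpha=\Phi_2(\eta,U)$. This $(3,3)$-form equals $\xi\Theta_1\Theta_2$ plus terms of lower $W$-degree. By \eqref{eq:Phi},
\[
\del\alpha=-\mu_0\gamma_1w_2,\qquad \db\alpha=\mu_0\gamma_1\bar w_2 .
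\]
By Proposition \ref{prop:pert}(2), $P$ agrees with $\pi$ on these two forms. Hence $e=P\alpha$ has the stated properties.
\end{proof}

\begin{prop}\label{prop:count}
Let $M=M(L_1,L_2)$. Assume that $H^{p,q}(X)=0$ for $p\ne q$, that $a_1^2\ne0$, and that
\[
\{v\in H^{1,1}(X)\mid a_1v=a_2v=0\}=\C x\ne0 .
\]
\begin{enumerate}
\item If $0\in\langle a_1,x,a_2\rangle$, then $h^{3,3}_{BC}(M)=h^{3,3}_{BC}(\cN,\del_1,\db_1)$.
\item Suppose that $z_1,z_2\in H^*(X)$ satisfy
\begin{equation}\label{eq:z}
a_1z_2=a_2z_1=0,\qquad a_1z_1=a_2z_2,
\end{equation}
and that $ya_1z_1\ne0$ for some $y\in\langle a_1,x,a_2\rangle$. Then
\[
h^{3,3}_{BC}(M)=h^{3,3}_{BC}(\cN,\del_1,\db_1)-1 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm:model} we may replace $M$ by $\cN'$. We have
\begin{align*}
\cN^{2,2}&=\C\,\Theta_1\Theta_2\oplus V_2,&
V_2&=\bigoplus_{i,j}H^{1,1}(X)w_i\bar w_j\oplus H^{2,2}(X),\\
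\cN^{3,3}&=H^{1,1}(X)\Theta_1\Theta_2\oplus V_3,&
V_3&=\bigoplus_{i,j}H^{2,2}(X)w_i\bar w_j\oplus H^{3,3}(X).
\end{align*}
In $W$-degree at most two, $\del'=\del_1$ and $\db'=\db_1$.

We first compare the images from $\cN^{2,2}$. The maps $\del'\db'$ and $\del_1\db_1$ agree on $V_2$ and send it into $W$-degree zero. The images of $\Theta_1\Theta_2$ under them have the same component of $W$-degree two. This component is nonzero, because its coefficient of $\Theta_2$ is $a_1^2$. So the two maps have the same rank.

Next we compare the closed elements of $\cN^{3,3}$. Those in $V_3$ are the same for the two pairs of differentials. Let $v\Theta_1\Theta_2+\beta$, with $\beta\in V_3$, be closed for either pair. The component of $W$-degree three of its differential gives $a_1v=a_2v=0$, so $v\in\C x$. The element $x\Theta_1\Theta_2$ is closed for $(\del_1,\db_1)$. Hence the two Bott--Chern numbers are equal if $x\Theta_1\Theta_2+V_3$ contains a closed element of $\cN'$. Otherwise that of $\cN'$ is smaller by one.

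In case (1), choose the $u_j$ so that $y=0$. The element $e$ of Lemma \ref{lem:lift} is then closed.

In case (2), choose the $u_j$ so that they give the class $y$ of the statement. Suppose that $e-\beta$ is closed, where $\beta=\sum\beta_{ij}w_i\bar w_j+\beta_0\in V_3$. We have
\[
\del'\beta=-\sum\beta_{ij}a_jw_i,\qquad \db'\beta=\sum\beta_{ij}a_i\bar w_j .
\]
The coefficients of $w_2$ and of $\bar w_1$ give
\[
\beta_{21}a_1+\beta_{22}a_2=ya_1,\qquad \beta_{11}a_1+\beta_{21}a_2=0 .
\]
Multiply the first equation by $z_1$ and the second by $z_2$. By \eqref{eq:z},
\[
ya_1z_1=\beta_{21}a_1z_1=\beta_{21}a_2z_2=0,
\]
which is a contradiction.
\end{proof}

\subsection{A family of projective $5$-folds}

Let $Y$ be the blow-up of $\C P^1\times\C P^2$ at one point over $0\in\C P^1$ and one point over $\infty$. Let $E_0,E_\infty$ be the exceptional divisors and $f:Y\to\C P^1$ the projection. Put $\Pi_s=f^{-1}(s)$ for $s\in\C^*$.

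Let $Z$ be the first Hirzebruch surface, with disjoint sections $C_+,C_-$ of self-intersection $+1,-1$. The class $F=C_+-C_-$ is that of a fibre. Thus $F^2=0$ and $F\cdot C_+=1$.

For $t\in\C\setminus\{0,1\}$, let
\[
\rho:X_t\to Y\times Z
\]
be the blow-up along $(\Pi_t\cup\Pi_1)\times C_+$, and let $\Delta_t,\Delta_1$ be its exceptional divisors. Let $D_\pm$ be the strict transform of $Y\times C_\pm$. For $s=t,1$, let $R_s$ be the strict transform of $\Pi_s\times Z$. We keep the same letters for divisors pulled back from $Y$ and $Z$, and for their cohomology classes. The following facts will be used.
\begin{enumerate}
\item[(a)] $E_0$ and $E_\infty$ are disjoint from each other and from $\Delta_t,\Delta_1,R_t,R_1$.
\item[(b)] $D_-$ is disjoint from $\Delta_t$ and $\Delta_1$.
\item[(c)] $D_+$ is disjoint from $R_t$ and $R_1$. Indeed, the centre $\Pi_s\times C_+$ is the transverse intersection of $\Pi_s\times Z$ and $Y\times C_+$.
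\item[(d)] The meromorphic function $\phi=(f-t)/(f-1)$ on $X_t$ has divisor $\Delta_t+R_t-\Delta_1-R_1$. It equals $t$ on $E_0$ and $1$ on $E_\infty$.
\end{enumerate}

Put $L_1=\mathcal O(E_0+E_\infty)$, $L_2=\mathcal O(D_+-D_-)$ and $M_t=M(L_1,L_2)$. Then
\[
a_1=E_0+E_\infty,\qquad a_2=D_+-D_-=F-\Delta_t-\Delta_1 .
\]
Finally put $x=\Delta_t-\Delta_1$. By (d), we also have $x=R_1-R_t$.

\begin{lemma}\label{lem:hyp}
The data $X_t,a_1,a_2,x$ satisfy the assumptions of Proposition \ref{prop:count}. The classes
\[
z_1=(E_0-E_\infty)F,\qquad z_2=E_0^2-E_\infty^2
\]
satisfy \eqref{eq:z}, and $\int_{X_t}E_0D_+a_1z_1=1$.
\end{lemma}

\begin{proof}
By the blow-up formula, all the cohomology of $X_t$ has type $(p,p)$, and $x\ne0$. In $H^6(Y)$, both $E_0^3$ and $E_\infty^3$ are the class of a point. So $a_1^2E_0\ne0$. Facts (a), (b) and (c) give $a_1x=0$, $D_-x=0$ and $D_+x=0$.

Conversely, suppose that $a_1v=a_2v=0$. Write $v=v_Y+v_Z+\lambda\Delta_t+\lambda'\Delta_1$, with $v_Y\in H^2(Y)$ and $v_Z\in H^2(Z)$. By (a), $a_1v=a_1v_Y+a_1v_Z$. The injectivity of $\rho^*$ and the K\"unneth formula give $v_Z=0$. Since $\rho_*\Delta_s=0$ and $\rho_*(\Delta_s^2)=-[\Pi_s\times C_+]$, we then have
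\[
0=\rho_*(a_2v)=v_YF+(\lambda+\lambda')\Pi_1C_+ .
\]
The classes $F$ and $C_+$ are linearly independent. Hence $v_Y=0$ and $\lambda+\lambda'=0$, so that $v\in\C x$.

Using (a) again, we find
\begin{gather*}
a_1z_2=E_0^3-E_\infty^3=0,\qquad a_2z_1=(E_0-E_\infty)F^2=0,\\
a_1z_1=(E_0^2-E_\infty^2)F=a_2z_2 .
\end{gather*}
Finally $E_0D_+a_1z_1=E_0^3C_+F$, which is the class of a point.
\end{proof}

\begin{lemma}\label{lem:massey}
The coset $\langle a_1,x,a_2\rangle$ contains $y=-\frac{\sqrt{-1}}{\pi}\log|t|\cdot E_0D_+$.
\end{lemma}

\begin{proof}
For each of the prime divisors $D$ on $X_t$ named above, choose a metric on $\mathcal O(D)$ for which the canonical section $s_D$ has norm one outside a small neighbourhood of $D$. We take these neighbourhoods to be disjoint for disjoint divisors. Let $\gamma_D$ be the Chern form, and put $g_D=\frac{\sqrt{-1}}{\pi}\log\|s_D\|$. Both are supported near $D$. The Poincar\'e--Lelong formula reads $\del\db g_D=\delta_D-\gamma_D$, where $\delta_D$ is the current of integration.

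We compute the Massey product with the representatives
\[
\gamma_1=\gamma_{E_0}+\gamma_{E_\infty},\qquad
\gamma_2=\gamma_{D_+}-\gamma_{D_-},\qquad
\xi=\gamma_{\Delta_t}-\gamma_{\Delta_1}.
\]
By (d), the function
\[
\psi=\frac{\sqrt{-1}}{\pi}\log|\phi|-g_{\Delta_t}-g_{R_t}+g_{\Delta_1}+g_{R_1}
\]
extends smoothly to $X_t$, and $\del\db\psi=\xi+\gamma_{R_t}-\gamma_{R_1}$. By (a), $\gamma_1\xi=0$. By (b) and (c), $\gamma_2\xi=\gamma_{D_+}\del\db\psi$. We may therefore take $u_1=0$ and $u_2=\psi\gamma_{D_+}$. This gives
\[
\mu=-\psi(\gamma_{E_0}+\gamma_{E_\infty})\gamma_{D_+}.
\]

Let $\zeta$ be a closed $(3,3)$-form, and let $E$ be $E_0$ or $E_\infty$. Near the support of $g_E$ we have $\psi=\frac{\sqrt{-1}}{\pi}\log|\phi|$, which is pluriharmonic there. So the current $\del\db g_E$ vanishes on $\psi\gamma_{D_+}\zeta$, and
\[
\int_{X_t}\psi\gamma_E\gamma_{D_+}\zeta=\int_E\psi\gamma_{D_+}\zeta .
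\]
By (d), $\psi$ equals $\frac{\sqrt{-1}}{\pi}\log|t|$ on $E_0$ and vanishes on $E_\infty$. The lemma follows by Poincar\'e duality.
\end{proof}

\begin{thm}\label{thm:jump}
\begin{enumerate}
\item The $M_t$ form a holomorphic family, and the BBA $(\cN,\del_1,\db_1)$ of $M_t$ is independent of $t$ up to isomorphism.
\item The difference $h^{3,3}_{BC}(\cN,\del_1,\db_1)-h^{3,3}_{BC}(M_t)$ is $0$ if $|t|=1$, and $1$ otherwise.
\item For all $k\ge2$ and $m\ge5$, there are two principal torus bundles over projective manifolds, of fibre dimension $k$ and base dimension $m$, with isomorphic BBAs $\cN$ and different Bott--Chern numbers.
\end{enumerate}
\end{thm}

\begin{proof}
The blow-ups and the line bundles can be constructed in a family over the connected base $\C\setminus\{0,1\}$. So the algebra $H^*(X_t)$, with the classes $a_1$ and $a_2$, is independent of $t$. Its bigrading is fixed because all classes have type $(p,p)$. This proves (1).

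If $|t|=1$, the class $y$ of Lemma \ref{lem:massey} is zero. Otherwise $ya_1z_1\ne0$ by Lemma \ref{lem:hyp}. Thus (2) follows from Proposition \ref{prop:count}.

For (3), let $T'$ be a complex torus of dimension $k-2$, and put $X'=T'\times\C P^{m-5}$. Regard $M_t\times X'$ as a principal $H\times T'$-bundle over $X_t\times\C P^{m-5}$. Its BBA is $\cN\otimes H^{*,*}(X')$, which is independent of $t$. By the K\"unneth formula for Dolbeault cohomology, harmonic representatives on $X'$ give an $E_1$-isomorphism
\[
\Omega^{*,*}(M_t)\otimes H^{*,*}(X')\to\Omega^{*,*}(M_t\times X').
\]
Hence the polynomial $\sum h^{p,q}_{BC}u^pv^q$ of $M_t\times X'$ is that of $M_t$ multiplied by the nonzero Hodge polynomial of $X'$. By (2), it differs for $t=-1$ and $t=2$.
\end{proof}

Theorems \ref{thm:model} and \ref{thm:jump} leave two codimensions undecided.

\begin{pro}
Is $(\cN,\del_1,\db_1)$ always a full model of $M$ when $m=3$ or $m=4$?
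\end{pro}

\section{Examples and applications}

As in \cite{IK}, a transverse K\"ahler central foliation is called \emph{fundamental} if all the classes $[dw]_B$ have type $(1,1)$.

\subsection{One-dimensional foliations and Vaisman manifolds}

Let $k=1$ and $W^{1,0}=\C w$. Write $[dw]_B=\sigma+c$, with $\sigma\in H^{2,0}_B(M)$ and $c\in H^{1,1}_B(M)$. By Theorem \ref{thm:model}, the BBA $H^{*,*}_B(M)\otimes\bigwedge\langle w,\bar w\rangle$ with
\[
\del w=\sigma,\qquad \db w=c,\qquad \del\bar w=\bar c,\qquad \db\bar w=\bar\sigma
\]
is a full model of $M$. This applies to every principal elliptic bundle over a compact K\"ahler manifold. When $\sigma=0$ the result has a simple form. We write $\Ann$ for annihilators in $H^{*,*}_B(M)$.

\begin{cor}
If $M$ has a $1$-dimensional fundamental transverse K\"ahler central foliation, then
\begin{align*}
H^{p,q}_{BC}(M)\cong{}&\frac{H^{p,q}_B(M)}{c\bar c\,H^{p-2,q-2}_B(M)}\oplus\Ann(c)^{p-1,q}\\
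&\oplus\Ann(\bar c)^{p,q-1}\oplus\Ann(c,\bar c)^{p-1,q-1}.
\end{align*}
\end{cor}

\begin{proof}
An element $b_0+b_1w+b_2\bar w+b_3w\bar w$ is closed exactly when $b_1c=b_2\bar c=b_3c=b_3\bar c=0$. Its image under $\del\db$ is $b_3c\bar c$.
\end{proof}

For a Vaisman manifold, $c$ is a nonzero multiple of a transverse K\"ahler class. The Lefschetz decomposition then turns this formula into the theorem of Istrati and Otiman \cite{IO}.

\subsection{The Fr\"olicher spectral sequence}

\begin{cor}
If $M$ has a $k$-dimensional fundamental transverse K\"ahler central foliation, then its Fr\"olicher spectral sequence satisfies $E_{k+1}=E_\infty$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:model}(3), it suffices to treat $(\cN,\del_1,\db_1)$. Consider an element of bidegree $(p,q)$ in $H^{*,*}_B(M)\otimes\bigwedge^aW^{1,0}\otimes\bigwedge^bW^{0,1}$. Since the foliation is fundamental, both differentials preserve $p+b$. So $\cN$ is a direct sum of double complexes, on each of which $p+b$ is constant. As $0\le b\le k$, each summand lies in $k+1$ consecutive columns. Hence $d_r=0$ for $r>k$.
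\end{proof}

\subsection{Nilmanifolds}

Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\n$, and let $\Gamma$ be a lattice in $G$. Ishida and Kasuya showed that a transverse K\"ahler central foliation on $\Gamma\backslash G$ forces $\n$ to be at most $2$-step in two cases: when the foliation is regular, and when it is fundamental with $k=1$. They asked whether higher steps can occur for $k\ge2$ \cite[Problem 6.6]{IK}. They cannot. The proof needs only the de Rham model, and is in the spirit of \cite{Ha} and \cite{CNMY}.

\begin{thm}
Let $M=\Gamma\backslash G$ carry a complex structure, not necessarily invariant, with a transverse K\"ahler central foliation. Then $[\n,[\n,\n]]=0$.
\end{thm}

\begin{proof}
By Nomizu's theorem \cite{No}, $\bigwedge\n^*_\C$ is the minimal model of the complex de Rham algebra of $M$. Since $(\cN,d)$ with $d=\del_1+\db_1$ is a model of $M$, there is a quasi-isomorphism of differential graded algebras $\varphi:\bigwedge\n^*_\C\to\cN$ (see \cite{Su}). It is nonzero on the top exterior power, which represents the top cohomology. Every nonzero ideal of an exterior algebra contains the top power. Hence $\varphi$ is injective.

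Put $U=\{\alpha\in\n^*_\C\mid\varphi(\alpha)\in H^1_B(M,\C)\}$. The differential vanishes on basic cohomology, so injectivity gives $dU=0$.

For $v\in\h$, let $i_v$ be the derivation of $\cN$ given by contraction on $W$ and by zero on basic cohomology. Let $j_v$ be the contraction of $\bigwedge\n^*_\C$ with the linear form $i_v\circ\varphi$ on $\n^*_\C$. Then $\varphi j_v=i_v\varphi$, and $U$ is the common kernel of these linear forms. For $\alpha\in\n^*_\C$ we have $\varphi(d\alpha)=d\varphi(\alpha)\in H^2_B(M,\C)$. Thus $j_vd\alpha=0$ for all $v$, which means that $d\alpha\in\bigwedge^2U$.

Since $dU=0$, the elements of $U$ vanish on $[\n,\n]$. Therefore every $d\alpha$ vanishes on $\n\times[\n,\n]$, and $[\n,[\n,\n]]=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} D. Angella, A. Tomassini, On Bott--Chern cohomology and formality, J. Geom. Phys. {\bf 93} (2015), 52--61.

\bibitem{CNMY} B. Cappelletti-Montano, A. De Nicola, J. C. Marrero, I. Yudin, Almost formality of quasi-Sasakian and Vaisman manifolds with applications to nilmanifolds, arXiv:1712.09949.

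\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, Real homotopy theory of K\"ahler manifolds, Invent. Math. {\bf 29} (1975), 245--274.

\bibitem{EKA} A. El Kacimi-Alaoui, Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications, Compositio Math. {\bf 73} (1990), 57--106.

\bibitem{Ha} K. Hasegawa, Minimal models of nilmanifolds, Proc. Amer. Math. Soc. {\bf 106} (1989), 65--71.

\bibitem{IK} H. Ishida, H. Kasuya, Transverse K\"ahler structures on central foliations of complex manifolds, arXiv:1610.00847.

\bibitem{IO} N. Istrati, A. Otiman, Bott--Chern cohomology of compact Vaisman manifolds, arXiv:2206.07312.

\bibitem{La} J. Lauret, Compact homogeneous complex manifolds, arXiv:2608.30747.

\bibitem{No} K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, Ann. of Math. (2) {\bf 59} (1954), 531--538.

\bibitem{PSZ} G. Placini, J. Stelzig, L. Zoller, Nontrivial Massey products on compact K\"ahler manifolds, arXiv:2404.09867.

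\bibitem{Sf} T. Sferruzza, On geometric formality of flag manifolds and $C$-spaces, arXiv:2612.41349.

\bibitem{So} A. Sopena-Gilboy, Pluripotential operadic calculus, arXiv:2606.16538.

\bibitem{St} J. Stelzig, On the structure of double complexes, J. London Math. Soc. (2) {\bf 104} (2021), 956--988.

\bibitem{Su} D. Sullivan, Infinitesimal computations in topology, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 47} (1977), 269--331.

\bibitem{Ta} D. Tanr\'e, Mod\`ele de Dolbeault et fibr\'e holomorphe, J. Pure Appl. Algebra {\bf 91} (1994), 333--345.

\end{thebibliography}
\end{document}
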